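\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\val}{\operatorname{val}}

\title{Inapproximability of Sidon subsets via subspace intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of integers is a Sidon set if its pairwise sums are distinct. We prove that, for every $\varepsilon>0$, it is NP-hard to approximate the largest Sidon subset of $N$ given integers within a factor
$$2^{(\log N)^{1-\varepsilon}}.$$
The factor becomes $N^{1/(\log\log N)^{O(1)}}$ if NP has no quasi-polynomial time algorithms, and $N^{\Omega(1)}$ under the Sliding Scale Conjecture. The same bounds hold for the largest $C_4$-free or $C_6$-free subgraph of a graph with $N$ edges, whose approximability was left open by Kortsarz, Langberg and Nutov. They also hold for the largest subset in general position of $N$ points in $\R^d$, for every fixed $d\ge3$. The main ingredient is a family of subspaces of a space of logarithmic dimension whose intersections detect disagreement between partial assignments.
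\end{abstract}

\section{Introduction}

A set $A$ of integers is a \emph{Sidon set}, or a \emph{Golomb ruler}, if every solution of $a+b=c+d$ in $A$ has $\{a,b\}=\{c,d\}$. By classical theorems of Singer \cite{Singer} and of Erd\H{o}s and Tur\'an \cite{ET}, the largest Sidon subset of $\{1,\dots,N\}$ has $(1+o(1))\sqrt N$ elements. Koml\'os, Sulyok and Szemer\'edi \cite{KSS} showed that intervals are the worst case up to a constant: any $N$ integers contain a Sidon set of size $\Omega(\sqrt N)$. The size of the largest Sidon subset of a given set thus lies between $\Omega(\sqrt N)$ and $N$, and one may ask how well it can be estimated efficiently. Meyer and Papakonstantinou \cite{MP} proved that computing it exactly is NP-hard.

The question has close relatives in graph theory and in geometry. The first asks for a subgraph of a given graph with as many edges as possible and with no cycle of length $k$. This problem is NP-hard by a theorem of Yannakakis \cite{Yan}, and a variant of it arises in genome assembly \cite{PTT}. For odd $k$, a large cut gives a $2$-approximation. For even $k$, Kortsarz, Langberg and Nutov \cite{KLN} obtained polynomial ratios, in particular $O(v^{1/3+\varepsilon})$ for $k=4$ on graphs with $v$ vertices, and left open how far these can be improved. The second relative asks for a largest subset of a given set in $\R^d$ that is in \emph{general position}, meaning that no $d+1$ of its points lie on a hyperplane. Its extremal side is studied in \cite{CTW,SZ}, and Froese, Kanj, Nichterlein and Niedermeier \cite{FKNN} proved that it is APX-hard in the plane. We know of no published result that excludes a constant approximation ratio for any of the three problems.

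In this paper, we exclude almost polynomial ratios for Sidon subsets, for cycles of length four and six, and for general position in every dimension $d\ge3$. All the bounds come from one deterministic reduction. It turns a constraint satisfaction problem into a family of subspaces, and then into the incidence graph between vectors and cosets.

\bigskip
\noindent\textbf{Notation. }We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. Subspaces are \emph{independent} if their sum is direct. A \emph{$q$-ary constraint system} $\Phi$ has a set of variables, an alphabet, and a list of $m\ge1$ constraints. A constraint consists of a non-empty set of at most $q$ variables and a list of distinct accepted assignments to them. The largest fraction of constraints satisfied by an assignment to all variables is denoted by $\val(\Phi)$. The \emph{size} $n\ge2$ of $\Phi$ is the length of its description, with all lists written out.

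A \emph{view} is a constraint together with one of its accepted assignments. We write $U$ for the set of views, and $u(x)$ for the symbol that a view $u$ gives to one of its variables $x$. Two views are \emph{consistent} if they agree on their common variables. For a fixed integer $s\ge2$, a set of $s$ views is \emph{discordant} if they have a common variable to which they give $s$ different symbols.

\bigskip
\noindent\textbf{Hardness of approximation. }Our main result is the following.

\begin{theorem}\label{thm:main}
Consider any one of the following problems.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Given $N$ positive integers, find a largest Sidon subset.
\item Given a bipartite graph with $N$ edges, find an $H$-free subgraph with the most edges. Here $H$ is a fixed bipartite graph containing $C_4$ or $C_6$.
\item Given $N$ points of $\Z^d$, find a largest subset in general position. Here $d\ge3$ is fixed.
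\end{enumerate}
Then the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $0<\varepsilon<1$, it is NP-hard to approximate the optimum within a factor $2^{(\log N)^{1-\varepsilon}}$.
\item For some constant $c$, no polynomial time algorithm approximates the optimum within a factor $N^{1/(\log\log N)^c}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}\big(n^{(\log\log n)^{O(1)}}\big)$.
\item If the Sliding Scale Conjecture holds, then for some $\delta>0$ it is NP-hard to approximate the optimum within a factor $N^{\delta}$.
\end{enumerate}
\end{theorem}

In particular, none of these problems has a constant or polylogarithmic approximation ratio unless $\mathrm P=\mathrm{NP}$. The conjecture in (c) is due to Bellare, Goldwasser, Lund and Russell \cite{BGLR}, and is recalled in Section~\ref{sec:quant}.

\bigskip
\noindent\textbf{Coset graphs. }We deduce Theorem~\ref{thm:main} from a gap between subgraphs without short cycles and subgraphs without a fixed complete bipartite graph.

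\begin{theorem}\label{thm:gap}
Fix $s\ge2$. Given a $q$-ary constraint system $\Phi$ of size $n$, one can construct in deterministic time $n^{O_s(q)}$ a bipartite graph $G$ and a positive integer $K$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\val(\Phi)=1$, then $G$ has a subgraph with $K$ edges and girth at least $8$.
\item Every $K_{s,s}$-free subgraph of $G$ has at most $s^q\val(\Phi)K$ edges.
\end{enumerate}
\end{theorem}

As in the reduction of Feige, Goldwasser, Lov\'asz, Safra and Szegedy \cite{FGLSS}, we measure $\val(\Phi)$ by sets of pairwise consistent views. The left vertices of $G$ are the vectors of a finite vector space, and each of them has one edge for every view. A subgraph therefore selects a set of views at each vector. Selecting the same consistent views everywhere creates no short cycle. In contrast, if one discordant set is selected at even a small fraction of the vectors, the pigeonhole principle produces a $K_{s,s}$.

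\bigskip
\noindent\textbf{Subspace representation. }To obtain this behavior, we need subspaces that meet in many vectors when their views disagree, and are independent when their views agree.

\begin{theorem}\label{thm:subspace}
Fix $s\ge2$. Given a $q$-ary constraint system of size $n$, one can construct in deterministic time $n^{O_s(q)}$ a vector space $W$ over a prime field, with $|W|\le n^{O_s(q)}$, and subspaces $X_u\subseteq W$, $u\in U$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The subspaces of any two or three distinct, pairwise consistent views are independent.
\item Every discordant set $J$ satisfies $|\bigcap_{u\in J}X_u|\ge n^{s+1}$.
\end{enumerate}
\end{theorem}

The difficulty lies in the bound on $|W|$, since giving each discordant set its own coordinates would make $W$ exponentially large. Our building block is a tensor version of the two rulings of a hyperbolic quadric, in which lines of the same ruling are disjoint and lines of opposite rulings meet. A block distinguishes only boundedly many symbols and views. We use $O_s(\log n)$ blocks, hashing symbols to rulings and views to members of a ruling. Hash collisions create unwanted linear relations, but each of these is supported on few blocks. Intersecting with a linear code of high rate removes all of them and keeps the wanted intersections large.

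Finally, we encode the edges of $G$ as integers and as points, in such a way that the forbidden additive and affine relations come from short cycles.

\section{Subspace Representation via Codes}

This section proves Theorem~\ref{thm:subspace}. Section~\ref{sec:tools} gives two standard tools that keep the construction deterministic. In Section~\ref{sec:local} we build the subspaces for a single variable, and in Section~\ref{sec:global} we combine them.

\subsection{Linear maps and hash functions}\label{sec:tools}

\begin{lemma}\label{lem:linear}
Fix a prime $p$. Given $Z\subseteq\F_p^M\setminus\{0\}$, one can find in time polynomial in $M$ and $|Z|$ a linear map $\pi:\F_p^M\to\F_p^D$ such that $p^D\le p(|Z|+1)$ and $\pi(z)\ne0$ for all $z\in Z$.
\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$. We first find a linear form $\sum_ic_iz_i$ that vanishes on at most $|Z|/p$ elements of $Z$. Let $Z_i$ consist of the elements whose last non-zero coordinate is the $i$-th, and choose $c_1,\dots,c_M$ in order. Once $c_1,\dots,c_{i-1}$ are fixed, each $z\in Z_i$ is a zero of the form for exactly one value of $c_i$, whatever the later coefficients are. So some value of $c_i$ gives at most $|Z_i|/p$ zeros in $Z_i$.

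Now repeat this step on the elements of $Z$ on which all forms chosen so far vanish. After $D=\lfloor\log_p|Z|\rfloor+1$ steps no element is left, and the $D$ forms define $\pi$.
\end{proof}

The next lemma is an instance of the method of conditional expectations; see \cite{AS}.

\begin{lemma}\label{lem:hash}
Fix integers $2\le k\le r$ and a rational $\eta>0$, and put $\gamma=\prod_{i=0}^{k-1}(1-i/r)$. If $2\eta^2L\ge k\ln n$, one can find in time polynomial in $n$ and $L$ maps $h_1,\dots,h_L:[n]\to[r]$ such that, for every $k$-set $J\subseteq[n]$, at least $(\gamma-\eta)L$ of the maps are injective on $J$.
\end{lemma}

\begin{proof}
Choose all $nL$ values independently and uniformly. For a fixed $J$, the number of maps injective on $J$ has distribution $\operatorname{Bin}(L,\gamma)$. By Hoeffding's inequality, it is less than $(\gamma-\eta)L$ with probability at most $\exp(-2\eta^2L)\le n^{-k}$. The expected number of sets $J$ that fail is thus less than $1$.

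Fix the values one at a time, never increasing the conditional expectation of this number. The conditional expectation can be computed in polynomial time. Indeed, after any partial choice, the count for $J$ is a sum of $L$ independent Bernoulli variables with known rational means, and its distribution is found by dynamic programming. When all values are fixed, no set fails.
\end{proof}

\subsection{Subspaces for one variable}\label{sec:local}

Put $\beta=s!/(2s^s)$, and fix a prime $p=p(s)$ so large that
\begin{equation}\label{eq:p}
\frac{6\cdot3^s}{p}\le\frac\beta4\qquad\text{and}\qquad p^{\beta/4}\ge2.
\end{equation}
Let $T=(\F_p^3)^{\otimes s}$, a space of dimension $3^s$. For $\rho\in\F_p$ put $v_\rho=(1,\rho,\rho^2)$, and for $a\in[s]$ define
$$T(a,\rho)=(\F_p^3)^{\otimes(a-1)}\otimes\langle v_\rho\rangle\otimes(\F_p^3)^{\otimes(s-a)}\subseteq T.$$

\begin{lemma}\label{lem:block}
\begin{enumerate}[label=\textup{(\alph*)}]
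\item For a fixed $a$ and any two or three distinct values of $\rho$, the subspaces $T(a,\rho)$ are independent.
\item For all $\rho_1,\dots,\rho_s\in\F_p$, we have $T(1,\rho_1)\cap\dots\cap T(s,\rho_s)\ne\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three distinct vectors $v_\rho$ form a basis of $\F_p^3$ by the Vandermonde determinant, and tensor products distribute over direct sums. This gives (a). The intersection in (b) contains $v_{\rho_1}\otimes\dots\otimes v_{\rho_s}$.
\end{proof}

We now pass from $s$ symbols and $p$ views to $n$ of each. In the next lemma, $\sigma$ stands for a symbol and $u$ for a view.

\begin{lemma}\label{lem:local}
For every $n\ge2$, one can construct in time $n^{O_s(1)}$ a vector space $Y$ over $\F_p$, with $|Y|\le n^{O_s(1)}$, and subspaces $Y(\sigma,u)\subseteq Y$ for $\sigma,u\in[n]$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
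\item For a fixed $\sigma$ and any two or three distinct values of $u$, the subspaces $Y(\sigma,u)$ are independent.
\item If $\sigma_1,\dots,\sigma_s$ are distinct, then $|\bigcap_{j=1}^sY(\sigma_j,u_j)|\ge n^{s+1}$ for all $u_1,\dots,u_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=\lceil sp^2\log n\rceil$ and $Y=T^L$, so that $|Y|=p^{3^sL}\le n^{O_s(1)}$. By \eqref{eq:p} we have $L\ge p\ge4/\beta$. Hence Lemma~\ref{lem:hash} applies with $(k,r,\eta)=(s,s,\beta)$ and with $(k,r,\eta)=(2,p,1/p)$. It gives maps $f_i:[n]\to[s]$ and $g_i:[n]\to\F_p$, for $i\in[L]$, such that
\begin{itemize}
\item every $s$-subset of $[n]$ is mapped bijectively onto $[s]$ by at least $\beta L$ of the $f_i$;
\item any two distinct elements of $[n]$ have the same image under at most $2L/p$ of the $g_i$.
\end{itemize}

The \emph{weight} of $y=(y_1,\dots,y_L)\in Y$ is the number of indices $i$ with $y_i\ne0$. We construct a code by the Gilbert--Varshamov argument. Let $Z$ be the set of non-zero vectors of weight at most $6L/p$. Choosing first the support and then the entries, we get
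$$|Z|+1\le2^L\,p^{3^s\cdot6L/p}\le p^{\beta L/2}$$
by \eqref{eq:p}. Let $\cC$ be the kernel of the map that Lemma~\ref{lem:linear} gives for $Z$. Every non-zero vector of $\cC$ has weight greater than $6L/p$, and
\begin{equation}\label{eq:index}
|Y|/|\cC|\le p^{1+\beta L/2}\le p^{3\beta L/4}.
\end{equation}
Define
$$Y(\sigma,u)=\{y\in\cC:\ y_i\in T(f_i(\sigma),g_i(u))\text{ for all }i\in[L]\}.$$
All these objects can be listed in time $n^{O_s(1)}$.

To prove (i), let $u_1,\dots,u_k$ be distinct, where $k\le3$, and suppose that $y^{(1)}+\dots+y^{(k)}=0$ with $y^{(j)}\in Y(\sigma,u_j)$. For all but at most $\binom k2\cdot2L/p\le6L/p$ indices $i$, the values $g_i(u_1),\dots,g_i(u_k)$ are distinct. For each such index, Lemma~\ref{lem:block}(a) with $a=f_i(\sigma)$ gives $y^{(1)}_i=\dots=y^{(k)}_i=0$. So every $y^{(j)}$ has weight at most $6L/p$. It also lies in $\cC$, and is therefore zero.

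To prove (ii), put $Q_i=\bigcap_{j=1}^sT(f_i(\sigma_j),g_i(u_j))$ and $Q=Q_1\times\dots\times Q_L$. By Lemma~\ref{lem:block}(b), $Q_i$ is non-zero whenever $f_i$ maps $\{\sigma_1,\dots,\sigma_s\}$ onto $[s]$. Thus $|Q|\ge p^{\beta L}$. The intersection in (ii) is $Q\cap\cC$, and \eqref{eq:index} and \eqref{eq:p} give
\[|Q\cap\cC|\ge p^{\beta L/4}\ge2^L\ge n^{s+1}.\qedhere\]
\end{proof}

\subsection{Combining the variables}\label{sec:global}

We first give every variable its own copy of $Y$. The resulting space is too large, but each view uses at most $q$ of the copies, so we can compress it.

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
There are at most $n$ variables, at most $n$ views, and at most $n$ symbols that occur in views. Number the views and these symbols by elements of $[n]$, and apply Lemma~\ref{lem:local}. Let $\widetilde W$ be the direct sum of one copy of $Y$ for each variable. For a view $u$, define
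$$\widetilde X_u=\bigoplus_{x}Y(u(x),u)\subseteq\widetilde W,$$
where $x$ runs over the variables of $u$, and the summand for $x$ lies in the copy belonging to $x$. Then $|\widetilde X_u|\le|Y|^q$.

These subspaces satisfy (i) and (ii). For (i), take two or three distinct, pairwise consistent views, and one vector from each of their subspaces, with sum zero. Fix a variable $x$. The views that involve $x$ give it the same symbol, and the vectors of the other views have zero $x$-component. By Lemma~\ref{lem:local}(i), all the $x$-components vanish. As $x$ was arbitrary, all the vectors are zero. For (ii), suppose that the views in $J$ give $s$ different symbols to $x$. Then $\bigcap_{u\in J}\widetilde X_u$ contains the subspace $\bigcap_{u\in J}Y(u(x),u)$ of the copy belonging to $x$, which has at least $n^{s+1}$ elements by Lemma~\ref{lem:local}(ii).

Let $Z$ be the set of non-zero vectors that lie in $\widetilde X_{u}+\widetilde X_{u'}+\widetilde X_{u''}$ for some $u,u',u''\in U$, not necessarily distinct. Then $|Z|\le n^3|Y|^{3q}\le n^{O_s(q)}$. Since $\dim\widetilde W$ is polynomial in $n$, Lemma~\ref{lem:linear} gives in time $n^{O_s(q)}$ a linear map $\pi$ from $\widetilde W$ to a space $W$ of size $n^{O_s(q)}$ that is injective on each of these sums. Put $X_u=\pi(\widetilde X_u)$. Injectivity on the sums preserves (i). It also preserves (ii), because $\bigcap_{u\in J}X_u\supseteq\pi(\bigcap_{u\in J}\widetilde X_u)$.
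\end{proof}

\section{Constraint Systems and Coset Graphs}

In this section we derive Theorem~\ref{thm:gap} from Theorem~\ref{thm:subspace}. We start with the usual rounding of short lists of symbols to a single assignment.

\begin{lemma}\label{lem:round}
Let $\Phi$ be a $q$-ary constraint system with $m$ constraints. If $I\subseteq U$ contains no discordant set, then $|I|\le(s-1)^q\val(\Phi)m$.
\end{lemma}

\begin{proof}
The views in $I$ give at most $s-1$ different symbols to each variable. Assign to each variable one of these symbols, uniformly and independently, using an arbitrary symbol if there is none. Each view in $I$ agrees with this assignment with probability at least $(s-1)^{-q}$. On the other hand, an assignment agrees with one view for each constraint that it satisfies, and with no other view. Hence $(s-1)^{-q}|I|\le\val(\Phi)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
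If $U=\emptyset$, take an edgeless graph and $K=1$. Otherwise $\val(\Phi)m\ge1$. Take $W$ and the subspaces $X_u$ from Theorem~\ref{thm:subspace}. The left vertices of $G$ are the vectors $w\in W$. The right vertices are the pairs $(u,B)$, where $u\in U$ and $B$ is a coset of $X_u$. Join $w$ to $(u,B)$ if $w\in B$. For every $w$ and $u$ there is exactly one such coset, so we may identify the edge set with $W\times U$. Put $K=m|W|$. The construction takes time $n^{O_s(q)}$.

For (i), fix an assignment that satisfies every constraint, and let $I$ be the set of the $m$ views that agree with it. These views are pairwise consistent. The subgraph with edge set $W\times I$ has $K$ edges. Suppose that it contains a cycle
$$w_1,\ (u_1,B_1),\ w_2,\ \dots,\ w_k,\ (u_k,B_k),\ w_{k+1}=w_1$$
with $k\in\{2,3\}$. Any two right vertices of this cycle have a common neighbor, so $u_1,\dots,u_k$ are distinct. The vectors $w_{j+1}-w_j\in X_{u_j}$ are non-zero and have sum zero, which contradicts Theorem~\ref{thm:subspace}(i). Since the subgraph is bipartite, its girth is at least $8$.

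For (ii), let $E\subseteq W\times U$ be the edge set of a $K_{s,s}$-free subgraph, and put $I_w=\{u:(w,u)\in E\}$. Call $w$ \emph{exceptional} if $I_w$ contains a discordant set.

Fix a discordant set $J$ and put $X_J=\bigcap_{u\in J}X_u$. If $w$ lies in a coset $w_0+X_J$ and $J\subseteq I_w$, then $E$ joins $w$ to each of the $s$ vertices $(u,w_0+X_u)$ with $u\in J$. So each coset of $X_J$ contains at most $s-1$ vectors $w$ with $J\subseteq I_w$. By Theorem~\ref{thm:subspace}(ii), there are at most $|W|/n^{s+1}$ cosets. Summing over $J$, we see that the number of exceptional vectors is at most
$$\binom ns(s-1)\frac{|W|}{n^{s+1}}\le\frac{|W|}{n}.$$
Each of them meets at most $n$ edges. Applying Lemma~\ref{lem:round} at all other vectors, we obtain
\[|E|\le|W|+(s-1)^q\val(\Phi)m|W|\le s^q\val(\Phi)K.\qedhere\]
\end{proof}

\section{Sidon Sets, General Position and Hardness Bounds}

We encode the edges of a bipartite graph as integers in Section~\ref{sec:sidon}, and as points in Section~\ref{sec:points}. In Section~\ref{sec:quant} we combine these encodings with Theorem~\ref{thm:gap} and with known PCP theorems.

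\subsection{From edges to integers}\label{sec:sidon}

The following is a form of the familiar correspondence between Sidon sets and $C_4$-free graphs.

\begin{lemma}\label{lem:sidon}
Given a bipartite graph $G$ with $v$ vertices, one can compute in polynomial time distinct positive integers $a_e\le v^{O(1)}$, $e\in E(G)$, such that for every $E\subseteq E(G)$, the set $\{a_e:e\in E\}$ is a Sidon set if and only if $E$ is $C_4$-free.
\end{lemma}

\begin{proof}
Let the vertex set be $[v]$, and put $M=4v^4+1$ and $z_i=\sum_{k=1}^4i^kM^{k-1}$. The digits of $z_{i_1}+\dots+z_{i_4}$ in base $M$ are the first four power sums of $i_1,\dots,i_4$. By Newton's identities, they determine the multiset $\{i_1,\dots,i_4\}$. For an edge $e=ij$, put $a_e=z_i+z_j$, and let $\chi_e\in\{0,1\}^v$ be its incidence vector. Then
$$a_e+a_f=a_g+a_h\quad\Longleftrightarrow\quad\chi_e+\chi_f=\chi_g+\chi_h.$$
Taking $f=e$ and $h=g$ shows that the numbers $a_e$ are distinct. The two perfect matchings of a $4$-cycle give a solution with $\{e,f\}\ne\{g,h\}$. Conversely, any such solution is a non-trivial linear relation among at most four incidence vectors. The incidence vectors of a forest are linearly independent, so these edges contain a cycle. Since $G$ is bipartite, this cycle has length four.
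\end{proof}

\subsection{From edges to points}\label{sec:points}

We first work in high dimension and then project. Chen, Ge and Shu \cite{CGS} derive affine dependences from bipartite subgraphs and from full spark matrices, and transfer them to $\R^d$ by a generic projection that preserves affine independence. We need an effective version of that projection, which we obtain from the matrices of Gabizon and Raz \cite{GR}.

\begin{lemma}\label{lem:project}
Fix $d$. Given a set $P$ of $N$ points of $\Z^M$, one can compute in polynomial time a linear map $\pi:\R^M\to\R^d$ with integer entries that preserves the affine independence of all subsets of $P$ with at most $d+1$ points.
\end{lemma}

\begin{proof}
For $y\in\R^M$, put $F_y(X)=\sum_{j=1}^My_jX^j$, and define
$$\pi_\tau(y)=\big(F_y(\tau),F_y(\tau^2),\dots,F_y(\tau^d)\big).$$
Consider $k+1$ affinely independent points of $P$, where $1\le k\le d$. The span of their differences has a basis $y_1,\dots,y_k$ whose polynomials have degrees $j_1<\dots<j_k$. In the expansion of $\det(F_{y_l}(\tau^i))_{i,l\in[k]}$, the term of a permutation $\omega$ has degree $\sum_iij_{\omega(i)}$ in $\tau$. By the rearrangement inequality, only the identity attains the maximum. The determinant is thus a non-zero polynomial of degree at most $d^2M$. If $\tau$ is not one of its roots, then $\pi_\tau$ is injective on the span.

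There are at most $N^{d+1}$ subsets to consider, so some $\tau\in[d^2MN^{d+1}+1]$ works for all of them. Each candidate can be tested by Gaussian elimination.
\end{proof}

\begin{lemma}\label{lem:points}
Fix $d\ge3$ and put $t=\lfloor(d+1)/2\rfloor$. Given a bipartite graph $G$, one can compute in polynomial time distinct points $b_e\in\Z^d$, $e\in E(G)$, such that the following holds for every $E\subseteq E(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is $C_4$-free, then $\{b_e:e\in E\}$ is in general position.
\item If $\{b_e:e\in E\}$ is in general position and $|E|>d$, then $E$ is $K_{t,t}$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $t\ge2$ and $2t\le d+1\le2t+1$. Number the left vertices by distinct positive integers, and put $\varphi(w)=(1,w,\dots,w^{t-2})\in\Z^{t-1}$. Any $t-1$ of these vectors are linearly independent, and any $t$ of them are dependent.

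Consider a space with one coordinate for each left vertex, and a block of $t-1$ coordinates for each right vertex. For an edge $w\ell$ with $w$ on the left, let $x_{w\ell}$ have entry $1$ in the coordinate of $w$, the vector $\varphi(w)$ in the block of $\ell$, and zeros elsewhere. These points are distinct. Put $b_e=\pi(x_e)$, where $\pi$ is given by Lemma~\ref{lem:project}. Two distinct points are affinely independent, so the $b_e$ are distinct as well.

For (i), it suffices to show that any $d+1$ of the vectors $x_e$ with $e\in E$ are linearly independent. Suppose not, and let $F$ be the graph formed by the edges with non-zero coefficients in a dependence. The coordinate of a left vertex of $F$ shows that it has degree at least $2$ in $F$. The block of a right vertex shows that it has degree at least $t$. Since $F$ has at most $2t+1<3t$ edges, it has exactly two right vertices. Both are adjacent to every left vertex of $F$, and there are at least $t\ge2$ of those. So $F$ contains a $C_4$, a contradiction.

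For (ii), suppose that $E$ contains a $K_{t,t}$. Let $w_1,\dots,w_t$ be its left vertices, and let $\ell,\ell'$ be two of its right vertices. Choose $c_1,\dots,c_t$, not all zero, with $\sum_ic_i\varphi(w_i)=0$. Then
$$\sum_{i=1}^tc_i\,(x_{w_i\ell}-x_{w_i\ell'})=0.$$
The $2t$ coefficients of this relation have sum zero, so the corresponding points $b_e$ are affinely dependent. Since $|E|\ge d+1\ge2t$, they extend to $d+1$ affinely dependent points of $\{b_e:e\in E\}$. These lie on a hyperplane, a contradiction.
\end{proof}

\subsection{Quantitative bounds}\label{sec:quant}

By a \emph{$(q,\theta)$-reduction} we mean a deterministic algorithm that maps a 3-CNF formula of length $\nu$ to a $q(\nu)$-ary constraint system $\Phi$, such that $\val(\Phi)=1$ if the formula is satisfiable, and $\val(\Phi)\le\theta(\nu)$ otherwise. This is required only for large $\nu$. We use the following two PCP theorems.

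\begin{theorem}[Dinur--Fischer--Kindler--Raz--Safra \cite{DFKRS}]\label{thm:DFKRS}
For every $0<\alpha<1$, there is a polynomial time $(q,\theta)$-reduction with $q$ constant and $\theta=2^{-(\log\nu)^\alpha}$.
\end{theorem}

\begin{theorem}[Dinur--Harsha--Kindler \cite{DHK}]\label{thm:DHK}
For some constants $a,\kappa>0$, there is a $(q,\theta)$-reduction with $q\le(\log\log\nu)^a$ and $\theta=\nu^{-\kappa}$ that runs in time $\nu^{O(q)}$.
\end{theorem}

The second theorem is stated in \cite{DHK} for a verifier that uses $O(\log\nu)$ random bits and reads $q$ symbols from an alphabet of size at most $\nu$. The form above follows by making one constraint for each random string and listing its accepted assignments. The \emph{Sliding Scale Conjecture} \cite{BGLR}, at polynomially small error, asserts that there is a polynomial time $(q,\nu^{-\kappa})$-reduction for some constants $q$ and $\kappa>0$.

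\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=2$ for (P1), $s=|V(H)|$ for (P2), and $s=\lfloor(d+1)/2\rfloor$ for (P3). Given a formula, apply a $(q,\theta)$-reduction to obtain a system $\Phi$ of size $n$. If $\Phi$ has no views, then the formula is unsatisfiable, so we may assume that it has some. Apply Theorem~\ref{thm:gap} to obtain $G$ and $K$. Then apply Lemma~\ref{lem:sidon} in the case of (P1), and Lemma~\ref{lem:points} in the case of (P3). In time $n^{O(q)}$ we obtain an instance with $N=|E(G)|\le n^{O(q)}$ elements.

In all three cases, a subgraph of girth at least $8$ gives a feasible solution. So the optimum is at least $K$ if the formula is satisfiable. Conversely, every feasible solution corresponds to a $K_{s,s}$-free subgraph, except possibly for solutions of (P3) with at most $d$ points. A single edge is $K_{s,s}$-free, so this exception costs at most a factor $d$. Hence the optimum is $O(s^q\theta K)$ if the formula is unsatisfiable. It follows that an approximation within a factor $o(s^{-q}\theta^{-1})$ decides satisfiability.

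For (a), use Theorem~\ref{thm:DFKRS} with $\alpha=1-\varepsilon/2$. The whole reduction takes polynomial time, $\log N=O(\log\nu)$, and $s^q$ is constant. Therefore $2^{(\log N)^{1-\varepsilon}}=o(s^{-q}\theta^{-1})$.

For (b), use Theorem~\ref{thm:DHK}. Now $n\le\nu^{O(q)}$, so both $N$ and the running time are at most $\nu^{O(q^2)}\le\nu^{(\log\log\nu)^{2a+1}}$ for large $\nu$. Put $c=2a+2$. The function $N^{1/(\log\log N)^c}$ is eventually increasing, so its value is at most $\nu^{1/\log\log\nu}$ for large $\nu$. On the other hand, $s^{-q}\theta^{-1}=\nu^{\kappa-o(1)}$. A polynomial time algorithm with the stated ratio would thus decide satisfiability in time $\nu^{(\log\log\nu)^{O(1)}}$.

For (c), the conjecture makes the whole reduction run in polynomial time. Then $N\le\nu^C$ for a constant $C$, and $s^{-q}\theta^{-1}=\Omega(\nu^\kappa)$. Any $0<\delta<\kappa/C$ works.
\end{proof}

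\section{Concluding Remark}

We have shown that largest Sidon subsets, largest $C_4$-free and $C_6$-free subgraphs, and largest subsets in general position in dimension $d\ge3$ are hard to approximate within almost polynomial factors. The same proof applies to the largest subgraph of girth at least $g$, for $5\le g\le8$. We close with three questions that our argument does not settle.

First, the factor $N^\delta$ in Theorem~\ref{thm:main}(c) is conditional. Each variable of a constraint contributes $\Theta(\log n)$ to the dimension of $X_u$, so the reduction has polynomial size only for bounded $q$. It would be interesting to prove NP-hardness within a polynomial factor outright.

Second, the girth in Theorem~\ref{thm:gap}(i) cannot be raised within our construction. If $u$ and $u'$ are distinct consistent views, and $a\in X_u$ and $b\in X_{u'}$ are non-zero, then $w$, $w+a$, $w+a+b$ and $w+b$ are the left vertices of an $8$-cycle. So our result does not cover $C_{2k}$-free subgraphs for $k\ge4$.

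Third, Lemma~\ref{lem:points} turns a $4$-cycle into a dependence among at least four points, which is why it requires $d\ge3$. It gives no bound for general position in the plane.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BGLR} M.~Bellare, S.~Goldwasser, C.~Lund, and A.~Russell. Efficient probabilistically checkable proofs and applications to approximation. In \emph{Proc. 25th STOC}, pages 294--304, 1993.

\bibitem{CTW} J.~Cardinal, C.~D. T\'oth, and D.~R. Wood. General position subsets and independent hyperplanes in $d$-space. \emph{J. Geom.}, 108:33--43, 2017.

\bibitem{CGS} W.~Chen, G.~Ge, and Y.~Shu. Hadwiger--Debrunner numbers from rainbow Tur\'an numbers and beyond. arXiv:2611.19281, 2026.

\bibitem{DFKRS} I.~Dinur, E.~Fischer, G.~Kindler, R.~Raz, and S.~Safra. PCP characterizations of NP: toward a polynomially-small error-probability. \emph{Comput. Complexity}, 20:413--504, 2011.

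\bibitem{DHK} I.~Dinur, P.~Harsha, and G.~Kindler. Polynomially low error PCPs with polyloglog $n$ queries via modular composition. In \emph{Proc. 47th STOC}, pages 267--276, 2015.

\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. \emph{J. London Math. Soc.}, 16:212--215, 1941.

\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}, 43:268--292, 1996.

\bibitem{FKNN} V.~Froese, I.~Kanj, A.~Nichterlein, and R.~Niedermeier. Finding points in general position. \emph{Internat. J. Comput. Geom. Appl.}, 27:277--296, 2017.

\bibitem{GR} A.~Gabizon and R.~Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica}, 28:415--440, 2008.

\bibitem{KSS} J.~Koml\'os, M.~Sulyok, and E.~Szemer\'edi. Linear problems in combinatorial number theory. \emph{Acta Math. Acad. Sci. Hungar.}, 26:113--121, 1975.

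\bibitem{KLN} G.~Kortsarz, M.~Langberg, and Z.~Nutov. Approximating maximum subgraphs without short cycles. \emph{SIAM J. Discrete Math.}, 24:255--269, 2010.

\bibitem{MP} C.~Meyer and P.~A. Papakonstantinou. On the complexity of constructing Golomb rulers. \emph{Discrete Appl. Math.}, 157:738--748, 2009.

\bibitem{PTT} P.~A. Pevzner, H.~Tang, and G.~Tesler. De novo repeat classification and fragment assembly. \emph{Genome Res.}, 14:1786--1796, 2004.

\bibitem{Singer} J.~Singer. A theorem in finite projective geometry and some applications to number theory. \emph{Trans. Amer. Math. Soc.}, 43:377--385, 1938.

\bibitem{SZ} A.~Suk and J.~Zeng. On higher dimensional point sets in general position. In \emph{Proc. 39th Symposium on Computational Geometry}, 2023.

\bibitem{Yan} M.~Yannakakis. Edge-deletion problems. \emph{SIAM J. Comput.}, 10:297--309, 1981.

\end{thebibliography}

\end{document}
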